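\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newcommand{\sv}{\langle\sigma v_{\text{rel}}\rangle}
\newcommand{\Msq}{\overline{|\mathcal{M}|^2}}

\begin{document}

\title{Annihilation of dark matter into massive particles: exact thermal rates\\
with classical and quantum statistics in effective field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the relativistic thermal average $\sv$ in closed form for a pair of particles of mass $m$ that annihilates into a pair of arbitrary mass $m_\psi$ through contact operators of any dimension. It is a finite sum of products $K_n((m+m_\psi)/T)\,K_n(|m-m_\psi|/T)$, and one expression covers open, threshold and forbidden channels at every temperature. Earlier exact results required one pair to be massless or the two masses to be equal. The formula is a special case of a closed form for the collision integral with four independent temperatures and any polynomial dependence on $s$ and $t$. This also gives the rates with Fermi-Dirac or Bose-Einstein statistics, final state factors included, as an explicit series and as finite sums with a proven, exponentially small relative error. Finally, we show that no formula of this type exists for four generic masses.
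\end{abstract}
\maketitle

\section{Introduction}

The abundance of dark matter (DM) produced by freeze-out or freeze-in is controlled by the thermal rates of $2\to2$ reactions. With Maxwell-Boltzmann (MB) statistics these rates reduce to one integral over $s$~\cite{GG,EG}. That integral is usually computed numerically or expanded at large $x=m/T$~\cite{SWO,Arbey}. The expansion fails for relativistic particles, and also when the products have nearly the same mass as the DM~\cite{GS}.

For contact interactions some exact results exist. Cannoni~\cite{C16} expressed $\sv$ for dimension-6 operators through squares of Bessel functions when the products are massless, and stated that the integration cannot be done exactly when they are massive. Exact coefficients were also known for $m_\psi=m$, and approximate ones for $m_\psi\gg m$~\cite{C14}. Integrals with a single mass scale are treated in Ref.~\cite{Birrell}. Recent analytic work on freeze-in still neglects one of the two masses~\cite{LMOP,Bertou}.

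Less is known with quantum statistics. If the products are massless and their occupation is ignored, the rate factorizes into one-dimensional integrals~\cite{Dicus}. With final state factors it is computed from integrals in two or more dimensions~\cite{ALPT,BHKV}. For $e^+e^-\leftrightarrow\nu\bar\nu$, for example, Ref.~\cite{EJLS} includes the electron mass and Pauli blocking through tabulated correction factors, matched at linear order in the departure from equilibrium.

Here we remove the restrictions of Ref.~\cite{C16} on the mass of the products, on the dimension of the operator and on the statistics. Two observations make this possible. After averaging over the motion of the pair, any product of Boltzmann factors depends on one linear combination of $t$ and $u$. Moreover, for pair annihilation the physical region of the $(t,u)$ plane is bounded by a hyperbola. The integral along the hyperbola is a classical representation of a product of two Bessel functions.

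Section~\ref{sec2} gives the general formula and applies it to $\sv$. Section~\ref{sec3} derives a nonrelativistic expansion that remains valid across the threshold. Quantum statistics is treated in Section~\ref{sec4}. In Section~\ref{sec5} we prove that some restriction on the masses is unavoidable.

The integrals are evaluated in Appendix~\ref{appA}. Appendix~\ref{appB} contains the invariant reduction of the collision integral on which they rest. All derivations and checks in the paper are analytic.

\section{Exact thermal average with massive annihilation products}
\label{sec2}

We consider a reaction $1+2\to3+4$ induced at tree level by a contact vertex of any dimension, for particles of any spin. The squared matrix element $\Msq$, averaged over initial and summed over final spins, is then a polynomial in $s$ and $t=(p_1-p_3)^2$. Symmetry factors for identical products are included in it. The masses follow one of two patterns:\\
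(i) $m_1=m_2=m$ and $m_3=m_4=m_\psi$, both arbitrary;\\
(ii) $m_3=m_4=0$ or $m_1=m_2=0$, with the other two masses arbitrary.\\
The first describes pair annihilation. The second describes coannihilation into light particles and its inverse. In both cases we set
\begin{equation}
h=\sum_{i}m_i^2,\qquad
\Delta=\sqrt{(m_1^2-m_3^2)(m_2^2-m_4^2)} .
\end{equation}

\subsection{Exact formula for the collision integral}

Let
\begin{equation}
d\Pi=(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)
\prod_{i=1}^4\frac{d^3\bm p_i}{(2\pi)^3 2E_i}.
\end{equation}
Every rate in this paper is built from
\begin{equation}
\gamma_\beta[W]=\int d\Pi\;W(s,t)\,e^{-\sum_i\beta_iE_i},
\label{gamma}
\end{equation}
where $\beta_{1,2}>0$, $\beta_{3,4}\ge0$, and the energies are measured in the comoving frame. We use the variables
\begin{equation}
X=-t,\qquad Y=-u,\qquad D=XY-\Delta^2,
\end{equation}
so that $s=h+X+Y$. Appendix~\ref{appB} shows that
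\begin{equation}
\gamma_\beta[W]=\frac{1}{512\pi^5}
\int\limits_{X,Y,D>0}\!\! dX\,dY\;W\,\frac{K_1(z)}{z},
\label{plane}
\end{equation}
with $z^2=A+BX+CY$. Writing $\beta_{ij}=\beta_i+\beta_j$, the coefficients are
\begin{align}
A={}&m_1^2\beta_{13}\beta_{14}+m_2^2\beta_{23}\beta_{24}\nonumber\\
&+m_3^2\beta_{13}\beta_{23}+m_4^2\beta_{14}\beta_{24},\nonumber\\
B={}&\beta_{14}\beta_{23},\qquad C=\beta_{13}\beta_{24}.
\label{ABC}
\end{align}

We now introduce two thermal variables,
\begin{equation}
x_\pm=\frac12\left(\sqrt{A+2\Delta\sqrt{BC}}
\pm\sqrt{A-2\Delta\sqrt{BC}}\right).
\label{xpm}
\end{equation}
They are real and nonnegative, because the inequality between arithmetic and geometric means gives $A\ge2(m_1m_2+m_3m_4)\sqrt{BC}\ge2\Delta\sqrt{BC}$. They obey
\begin{equation}
x_+^2+x_-^2=A,\qquad x_+x_-=\Delta\sqrt{BC}.
\label{xrel}
\end{equation}
We also write $\kappa_n(z)=z^nK_n(z)$. For $n\ge1$ this function is finite at the origin, where $\kappa_n(0)=2^{n-1}(n-1)!$.

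Replacing $XY$ by $D+\Delta^2$ turns any polynomial $W$ into a finite combination of the monomials $X^jD^k$ and $Y^jD^k$, with $j,k\ge0$. For these, the integrals of Appendix~\ref{appA} give our main result:
\begin{align}
&\gamma_\beta[X^jD^k]=\frac{2^k\,k!}{128\pi^5\,B^{j+k+1}C^{k+1}}\nonumber\\
&\quad\times\sum_{r=0}^k\binom kr x_-^{2r}\,
\kappa_{j+k+1-r}(x_-)\,\kappa_{j+2k+1-r}(x_+).
\label{master}
\end{align}
The formula for $Y^jD^k$ follows by exchanging $B$ and $C$. No term is negative, and all terms stay finite when masses coincide or vanish. For a constant matrix element,
\begin{equation}
\gamma_\beta[1]=\frac{x_+K_1(x_+)\;x_-K_1(x_-)}
{128\pi^5\,\beta_{13}\beta_{14}\beta_{23}\beta_{24}} .
\label{const}
\end{equation}

\subsection{Exact formula for $\sv$}

The MB average corresponds to $\beta=(1/T,1/T,0,0)$. Dividing by the densities per spin state, $m_i^2TK_2(x_i)/(2\pi^2)$ with $x_i=m_i/T$, we have
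\begin{equation}
\sv=\frac{4\pi^4\,\gamma_\beta[\Msq]}{T^2m_1^2m_2^2K_2(x_1)K_2(x_2)} .
\label{svdef}
\end{equation}
Now $B=C=1/T^2$ and $A=h/T^2$. For pattern (i) this gives
\begin{equation}
x_\pm=\frac{|m\pm m_\psi|}{T}.
\end{equation}
For pattern (ii), $x_\pm$ are the two arbitrary masses divided by $T$.

Since $z=\sqrt s/T$, only the integral over the scattering angle, $w(s)=\int\Msq\,d\cos\theta$, matters. At fixed $s$ the variable $X$ is linear in $\cos\theta$ and runs between the roots $X_\pm$ of $X^2-(s-h)X+\Delta^2$. The angular average of $X^n$ is therefore $V_n/(n+1)$, where
\begin{equation}
V_n=\frac{X_+^{n+1}-X_-^{n+1}}{X_+-X_-}.
\end{equation}
These are rescaled Chebyshev polynomials of the second kind: $V_0=1$, $V_1=s-h$ and $V_{n+1}=(s-h)V_n-\Delta^2V_{n-1}$. We expand
\begin{equation}
w(s)=\sum_{n}w_nV_n ,
\end{equation}
and replace $\Msq$ by $\frac12\sum_n(n+1)w_nX^n$, which has the same angular average. Equation~(\ref{master}) with $k=0$ then yields
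\begin{equation}
\sv=\frac{\sum_n(n+1)\,w_n\,\Delta^{n+1}K_{n+1}(x_+)K_{n+1}(x_-)}
{64\pi\,m_1^2m_2^2\,K_2(x_1)K_2(x_2)} .
\label{svexact}
\end{equation}
The sum stops at the degree of $w$. Vanishing $\Delta$ or $m_i$ are understood as limits. For pattern (i), the same expression holds whether $m_\psi$ is smaller or larger than $m$.

\subsection{Applications}

Take the operators $\lambda_a\lambda_b\Lambda^{-2}(\bar\chi\Gamma_a\chi)(\bar\psi\Gamma_b\psi)$ studied in Ref.~\cite{C16}. In the notation of that paper,
\begin{gather}
\sigma_\Lambda=\frac{\lambda_a^2\lambda_b^2}{4\pi}\frac{m^2}{\Lambda^4},
\qquad \rho=\frac{m_\psi^2}{m^2},\nonumber\\
\varpi=\frac{\Lambda^4}{\lambda_a^2\lambda_b^2}\,w
=a_2s^2+a_1m^2s+a_0m^4 ,
\end{gather}
where $a_1$ and $a_0$ now depend on $\rho$. We have $h=2m^2(1+\rho)$, $\Delta=m^2|1-\rho|$ and $s^2=V_2+2hV_1+h^2+\Delta^2$. Equation~(\ref{svexact}) becomes
\begin{equation}
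\sv=\frac{\sigma_\Lambda}{16}
\left[c_0\Phi_1+2c_1\Phi_2+3a_2\Phi_3\right],
\label{dim6}
\end{equation}
with the thermal functions
\begin{equation}
\Phi_n=|1-\rho|^n\,
\frac{K_n\big(x(1+\sqrt\rho)\big)\,K_n\big(x|1-\sqrt\rho|\big)}{K_2^2(x)}
\label{Phi}
\end{equation}
and the coefficients
\begin{align}
c_1&=4a_2(1+\rho)+a_1,\nonumber\\
c_0&=a_2(5+6\rho+5\rho^2)+2a_1(1+\rho)+a_0 .
\label{c01}
\end{align}

\begin{table*}[t]
\caption{Coefficients of Eq.~(\ref{dim6}) for the $s$-channel annihilation of Dirac fermions.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
$\Gamma_a$&$\Gamma_b$&$a_2$&$\varpi/a_2$&$c_1/a_2$&$c_0/a_2$\\ \hline
$1$&$1$&$2$&$(s-4m^2)(s-4m_\psi^2)$&$0$&$-3(1-\rho)^2$\\
$1$&$i\gamma_5$&$2$&$s(s-4m^2)$&$4\rho$&$-3-2\rho+5\rho^2$\\
$i\gamma_5$&$1$&$2$&$s(s-4m_\psi^2)$&$4$&$5-2\rho-3\rho^2$\\
$i\gamma_5$&$i\gamma_5$&$2$&$s^2$&$4(1+\rho)$&$5+6\rho+5\rho^2$\\
$\gamma^\mu$&$\gamma_\mu$&$8/3$&$(s+2m^2)(s+2m_\psi^2)$&$6(1+\rho)$&$9(1+\rho)^2$\\
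$\gamma^\mu$&$\gamma_\mu\gamma_5$&$8/3$&$(s+2m^2)(s-4m_\psi^2)$&$6$&$9-6\rho-3\rho^2$\\
$\gamma^\mu\gamma_5$&$\gamma_\mu$&$8/3$&$(s-4m^2)(s+2m_\psi^2)$&$6\rho$&$-3-6\rho+9\rho^2$\\
$\gamma^\mu\gamma_5$&$\gamma_\mu\gamma_5$&$8/3$&$(s-4m^2)(s-4m_\psi^2)+12m^2m_\psi^2$&$0$&$-3+18\rho-3\rho^2$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} lists the standard cases, which follow from the usual spin sums. For a pair of mass $m$ and total momentum $P$, the scalar and pseudoscalar bilinears give $2(s-4m^2)$ and $2s$. After averaging over directions, the vector current gives $\frac43(s+2m^2)\Theta^{\mu\nu}$, with $\Theta^{\mu\nu}=P^\mu P^\nu/s-g^{\mu\nu}$. The axial current gives $\frac43(s-4m^2)\Theta^{\mu\nu}+8m^2P^\mu P^\nu/s$. In each case $\varpi$ is half the contraction of the $\chi$ and $\psi$ factors.

The known results are special values of Eq.~(\ref{dim6}).\\
1) At $\rho=0$ we have $\Phi_n=K_n^2(x)/K_2^2(x)$, and the bracket equals
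\begin{equation}
(5a_2+2a_1+a_0)\frac{K_1^2}{K_2^2}+8a_2+2a_1+3a_2\frac{K_3^2}{K_2^2}.
\nonumber
\end{equation}
This is the main formula of Ref.~\cite{C16}.\\
2) At $\rho=1$ we have
\begin{equation}
\Phi_n=\frac{(n-1)!}{2}\left(\frac4x\right)^{n}\frac{K_n(2x)}{K_2^2(x)} .
\nonumber
\end{equation}
Here $\Phi_1$ and $\Phi_2/2$ are the threshold $s$-wave and $p$-wave coefficients of Ref.~\cite{C14}.

\section{Nonrelativistic expansion across the threshold}
\label{sec3}

For an open channel with $x_-\gg1$, all the Bessel functions in Eq.~(\ref{Phi}) can be expanded with Eq.~(\ref{asym}). Using $1/x_++1/x_-=2/[x(1-\rho)]$, we find
\begin{equation}
\frac{\Phi_n}{(1-\rho)^{n-\frac12}}
=1+\frac{1}{4x}\left(\frac{4n^2-1}{1-\rho}-15\right)+\mathcal O(x_-^{-2}).
\label{NR}
\end{equation}
For $n=1$ this agrees with the standard expansion $g+\frac3x(\frac12g'-g)$~\cite{SWO,C14}, applied to $g(y)=\sqrt{1-\rho/y}$ at $y=s/(4m^2)=1$.

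The small parameter in Eq.~(\ref{NR}) is $T/(m-m_\psi)$. At a typical freeze-out value $x=20$, it already equals one when the masses differ by $5\%$. The exact formula isolates this scale in one factor. Since $x_+\ge x$ for every $\rho$, we can expand the other factors and keep that one:
\begin{equation}
\Phi_n=\sqrt{\frac2\pi}\,\frac{x_+^{n-1/2}}{x^{2n-1}}\,
e^{x(1-\sqrt\rho)}\,\kappa_n(x_-)\left[1+\mathcal O(x^{-1})\right].
\label{uniform}
\end{equation}
The error is uniform in $0\le\rho<\infty$. Higher orders follow in the same way, and are needed when the leading terms of Eq.~(\ref{dim6}) cancel, as in $p$-wave annihilation. For a forbidden channel with $x_-\gg1$, Eq.~(\ref{uniform}) gives the suppression $e^{-2(m_\psi-m)/T}$. Nonrelativistic averages near a threshold, containing a single Bessel function, go back to Griest and Seckel~\cite{GS}. Equation~(\ref{Phi}) is their exact relativistic counterpart.

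\section{Rates with quantum statistics}
\label{sec4}

Let each species have its own temperature $T_i$ and chemical potential $\mu_i$. Its distribution is
\begin{equation}
f_i=\frac{\xi_i}{1-\epsilon_i\xi_i},\qquad \xi_i=e^{(\mu_i-E_i)/T_i},
\end{equation}
with $\epsilon_i=1,-1,0$ for Bose-Einstein, Fermi-Dirac and MB statistics. Note that $0<\xi_i\le q_i$, where $q_i=e^{(\mu_i-m_i)/T_i}$. Let $W\ge0$ be the squared matrix element summed over all spins, including symmetry factors. The number of reactions per unit volume and time is
\begin{align}
\mathcal R&=\int d\Pi\;W f_1f_2(1+\epsilon_3f_3)(1+\epsilon_4f_4)\nonumber\\
&=\int d\Pi\;W\,\xi_1\xi_2\prod_{i=1}^4\frac{1}{1-\epsilon_i\xi_i}.
\label{Rdef}
\end{align}

\subsection{Exact series}

Expanding the denominators gives
\begin{equation}
\mathcal R=\sum_{n_1,\dots,n_4\ge0}G_{\bm n}\prod_i\epsilon_i^{n_i},
\qquad G_{\bm n}=e^{\sum_i\beta_i\mu_i}\,\gamma_\beta[W],
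\label{series}
\end{equation}
where $\epsilon_i^0=1$ and
\begin{equation}
\beta=\left(\frac{n_1+1}{T_1},\frac{n_2+1}{T_2},\frac{n_3}{T_3},\frac{n_4}{T_4}\right).
\end{equation}
Such an expansion is standard. The new point is that Eq.~(\ref{master}) gives every term in closed form, including the terms with $n_3,n_4\ne0$ that describe Pauli blocking and Bose enhancement.

If all $q_i<1$, the series converges absolutely because $G_{\bm n}\le G_{\bm0}\prod_iq_i^{n_i}$. It still does so if either the initial or the final pair is massless with zero chemical potentials. In that case the two sums with $q_i<1$ cost at most a factor $(1-q_i)^{-1}$ each. In the other two sums $B,C\ge1/(T_1T_2)$, and the Bessel factors in Eq.~(\ref{master}) are bounded. The terms are thus at most a constant times $1/(\beta_{13}\beta_{14}\beta_{23}\beta_{24})$, which decreases as the inverse square of each remaining index. Absolute convergence justifies the termwise integration.

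\subsection{Finite sums with an error bound}

The series (\ref{series}) is slow for $q_i$ close to 1, and the expansion fails for degenerate fermions, for which $q_i>1$. We therefore use the Chebyshev acceleration of Cohen, Rodriguez Villegas and Zagier~\cite{CRZ}. Let $\mathsf T_N$ be the Chebyshev polynomial of the first kind. For fermions with any $q_i$, and for bosons with $q_i<1$, define
\begin{align}
P_i(\xi)&=\frac{1}{1-\epsilon_i\xi}
\left[1-\frac{\mathsf T_N(1-2\xi/q_i)}{\mathsf T_N(1-2\epsilon_i/q_i)}\right]\nonumber\\
&=\sum_{n=0}^{N-1}d_{i,n}\,\xi^n .
\label{cheb}
\end{align}
This is a polynomial because the bracket vanishes at $\xi=\epsilon_i$. For $0\le\xi\le q_i$ we have $|\mathsf T_N(1-2\xi/q_i)|\le1$, so the bracket differs from 1 by at most
\begin{equation}
\delta_i=\frac{1}{|\mathsf T_N(1-2\epsilon_i/q_i)|}.
\end{equation}
This bound decreases exponentially with $N$, since $|1-2\epsilon_i/q_i|>1$. For an MB species we set $P_i=1$ and $\delta_i=0$.

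Replacing each factor $(1-\epsilon_i\xi_i)^{-1}$ in Eq.~(\ref{Rdef}) by $P_i(\xi_i)$ multiplies a nonnegative integrand by the product of the four brackets. The finite sum
\begin{equation}
\mathcal R_N=\sum_{0\le n_i<N}G_{\bm n}\prod_i d_{i,n_i}
\label{RN}
\end{equation}
therefore satisfies
\begin{equation}
\left|\frac{\mathcal R_N}{\mathcal R}-1\right|\le\prod_{i=1}^4(1+\delta_i)-1 .
\label{bound}
\end{equation}

The argument only requires $q_i$ to be an upper bound on $\xi_i$. For four fermions with $\mu_i\le m_i$ we may take $q_i=1$. The $d_{i,n}$ are then fixed rational numbers, and
\begin{equation}
\delta_i=\frac1{\mathsf T_N(3)}<\frac{2}{(3+\sqrt8)^{N}} .
\end{equation}
From $\mathsf T_5(3)=3363$ and $\mathsf T_8(3)=665857$, the relative error is below $1.2\times10^{-3}$ for $N=5$ and below $10^{-5}$ for $N=8$. This holds for every operator and for all values of the masses and temperatures.

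Energy transfer rates contain an extra factor $E_i$, which is obtained by applying $-\partial/\partial\beta_i$ to $\gamma_\beta[W]$. The integrand remains nonnegative, so Eq.~(\ref{bound}) holds for them too. In a net rate, the bound applies separately to the gain and loss terms.

\subsection{Applications}

1) Consider MB dark matter with constant $W$ and massless products of statistics $\epsilon=\pm1$, at one temperature and with $\mu_i=0$. This is the in-medium average that governs freeze-in~\cite{BHKV}. With $k=n_3+1$ and $l=n_4+1$, Eq.~(\ref{xpm}) gives $x_\pm=x\sqrt{kl}$, and hence
\begin{equation}
\frac{\mathcal R}{\mathcal R_{\text{MB}}}
=\sum_{k,l\ge1}\frac{\epsilon^{k+l}}{kl}\,
\frac{K_1^2(x\sqrt{kl})}{K_1^2(x)} .
\end{equation}
As $x\to0$ the ratio tends to $\pi^4/36$ for bosons and $\pi^4/144$ for fermions. At large $x$ the leading correction to unity is $(\epsilon/\sqrt2)\,e^{-2(\sqrt2-1)x}$. It decays more slowly than the occupation number $e^{-x}$ of a product of energy $m$.

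2) For $e^-e^+\to\nu\bar\nu$ with chiral couplings $g_{L,R}$, the Fermi theory gives
\begin{align}
W=32G_F^2\big[&g_L^2(Y+m_e^2)^2+g_R^2(X+m_e^2)^2\nonumber\\
&+2g_Lg_Rm_e^2s\big].
\end{align}
Writing $H_n=\kappa_n(x_+)\kappa_n(x_-)$, we obtain from Eq.~(\ref{master})
\begin{align}
\gamma_\beta[W]={}&\frac{G_F^2}{4\pi^5BC}\bigg\{
\left(\frac{g_L^2}{C^2}+\frac{g_R^2}{B^2}\right)H_3\nonumber\\
&+2m_e^2(g_L+g_R)\left(\frac{g_L}{C}+\frac{g_R}{B}\right)H_2\nonumber\\
&+m_e^4\left(g_L^2+g_R^2+4g_Lg_R\right)H_1\bigg\}.
\label{nu}
\end{align}
Inserted in Eq.~(\ref{RN}), this gives the annihilation rate with the electron mass and Pauli blocking, for arbitrary $T_\gamma$, $T_\nu$ and chemical potentials. No linearization is involved. The inverse reaction follows by exchanging the two pairs.

For $m_e=0$ and MB statistics we have $H_3=64$, so $\gamma_\beta=16G_F^2(g_L^2+g_R^2)T^8/\pi^5$. Each reaction produces two neutrinos with mean total energy $8T$. This reproduces the annihilation terms in Eqs.~(2.12a) and (2.12b) of Ref.~\cite{EJLS}.

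\section{The obstruction for four generic masses}
\label{sec5}

We finally ask whether the restriction on the masses can be dropped. Suppose that the four numbers $(m_1\pm m_2)^2$ and $(m_3\pm m_4)^2$ are all different, as they generically are in $\chi\chi\to Zh$ or $\chi_1\chi_2\to t\bar t$. For a contact interaction $w(s)$ is a rational function, which we take to be nonzero. We show that the MB rate $\gamma_\beta[\Msq]$ is then \emph{not} a finite linear combination, with coefficients independent of $T$, of terms
\begin{equation}
T^{2p}\,\kappa_n(\alpha/T)\,\kappa_{n'}(\alpha'/T).
\label{class}
\end{equation}
Here $p$ is any integer, $n,n'\ge1$ are integers, and the constants $\alpha>0$ and $\alpha'\ge0$ may change from term to term.

For a tempered distribution $g$ supported in some $[s_0,\infty)$ with $s_0>0$, let
\begin{equation}
\mathcal T[g]=\int ds\;g(s)\,\kappa_{-1}(\sqrt s/T).
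\end{equation}
By Eqs.~(\ref{tu}) and (\ref{st}), the rate is proportional to $\mathcal T[g_0]$. Here $g_0=w\sqrt{\lambda_{12}\lambda_{34}}/s$ above threshold and $g_0=0$ below it, with $\lambda_{ij}$ defined in Eq.~(\ref{kallen}). We need three facts.\\
1) $\mathcal T$ is injective. Indeed,
\begin{equation}
\kappa_{-1}(\sqrt s/T)=\frac1s\int_{\sqrt s}^\infty dE\,\sqrt{E^2-s}\;e^{-E/T}.
\nonumber
\end{equation}
Thus $\mathcal T[g]$ is the Laplace transform in $E$ of a fractional integral of order $3/2$ of $g/s$, evaluated at $E^2$. Both operations are injective.\\
2) Bessel's equation reads $T^{-2}\kappa_{-1}=4(s\partial_s^2+2\partial_s)\kappa_{-1}$. Integration by parts then gives $T^{-2}\mathcal T[g]=\mathcal T[4sg'']$.\\
3) Equation~(\ref{const}) for pattern (ii) states that
\begin{equation}
4T^4\kappa_1(\alpha/T)\kappa_1(\alpha'/T)
=\mathcal T\Big[\sqrt{\lambda(s,\alpha^2,\alpha'^2)}\Big],
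\nonumber
\end{equation}
with the root set to zero for $s<(\alpha+\alpha')^2$. The indices are raised by $\kappa_{n+1}(\alpha/T)=(2n-\alpha\partial_\alpha)\kappa_n(\alpha/T)$, and likewise for $\alpha'>0$. For $\alpha'=0$ the second factor is a constant. Hence $T^4\kappa_n\kappa_{n'}=\mathcal T[g]$, where at large $s$ the distribution $g$ is a rational function times $\sqrt{\lambda(s,\alpha^2,\alpha'^2)}$.

Assume that the rate is a combination of terms (\ref{class}), and multiply this identity by $T^{-2L}$ with $L$ a sufficiently large integer. The three facts imply that, at large $s$,
\begin{equation}
(4s\partial_s^2)^Lg_0=\sum_l r_l(s)\sqrt{\lambda(s,\alpha_l^2,\alpha_l'^2)}
\label{contra}
\end{equation}
with rational $r_l$. The left side is $r(s)\sqrt{\lambda_{12}\lambda_{34}}$ with $r$ rational. Moreover $r\ne0$, because $\partial_s^2$ annihilates only linear functions, and no nonzero function of this form is linear. Now $\lambda_{12}\lambda_{34}$ has four simple zeros, while each radicand on the right is quadratic. Square roots of distinct monic square-free polynomials are linearly independent over the rational functions, so Eq.~(\ref{contra}) is impossible.

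Other degenerate mass patterns, such as elastic scattering of unequal masses or a single massless product, are covered neither by this argument nor by Eq.~(\ref{master}). Resonant or light mediators, for which $\Msq$ is not a polynomial, also lie outside our treatment.

\appendix

\section{Bessel integrals and expansions}
\label{appA}

We derive Eq.~(\ref{master}) from Eq.~(\ref{plane}), noting that $K_1(z)/z=\kappa_{-1}(z)$. Since $d\kappa_n/d(z^2)=-\kappa_{n-1}/2$, repeated integration by parts gives
\begin{equation}
\int_0^\infty\! dv\,v^k\,\kappa_n\big(\sqrt{z_0^2+v}\big)
=2^{k+1}k!\,\kappa_{n+k+1}(z_0).
\label{sonine}
\end{equation}
At fixed $X$ we put $Y=\Delta^2/X+v/C$, so that $D=Xv/C$ and $v>0$. With $\nu=j+k+1$, we obtain
\begin{equation}
\gamma_\beta[X^jD^k]=\frac{2^{k+1}k!}{512\pi^5C^{k+1}}
\int_0^\infty dX\,X^{\nu-1}\kappa_k(z_0),
\label{step}
\end{equation}
where $z_0^2=A+BX+C\Delta^2/X$.

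If $\Delta=0$, then $x_-=0$ and $x_+^2=A$. By Eq.~(\ref{sonine}) the remaining integral is $2B^{-\nu}\kappa_\nu(0)\kappa_{k+\nu}(x_+)$, which proves Eq.~(\ref{master}) in this case.

If $\Delta>0$, we set $X=x_+x_-e^\eta/B$. Equation~(\ref{xrel}) gives
\begin{equation}
z_0^2=x_+^2+x_-^2+2x_+x_-\cosh\eta ,
\end{equation}
and the integral in Eq.~(\ref{step}) equals $(x_+x_-/B)^\nu\,\mathsf I_\nu$, with
\begin{equation}
\mathsf I_\nu=\int_{-\infty}^\infty d\eta\;e^{\nu\eta}\kappa_k(z_0)=\mathsf I_{-\nu}.
\end{equation}

We evaluate it with a product formula of the classical Macdonald-Nicholson type~\cite{Watson}, whose proof is short. Multiply the representations
\begin{align}
2K_{k-\ell}(x_+)&=\int_{-\infty}^\infty d\varphi\;
e^{-x_+\cosh\varphi+(k-\ell)\varphi},\nonumber\\
2K_{\ell}(x_-)&=\int_{-\infty}^\infty d\varphi'\,
e^{-x_-\cosh\varphi'+\ell\varphi'},\nonumber
\end{align}
and put $\varphi'=\varphi+\eta$. We have
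\begin{equation}
x_+\cosh\varphi+x_-\cosh(\varphi+\eta)=z_0\cosh(\varphi+\varphi_0),
\nonumber
\end{equation}
with $e^{\varphi_0}=(x_++x_-e^\eta)/z_0$. The integral over $\varphi$ is therefore $2e^{-k\varphi_0}K_k(z_0)$, and
\begin{equation}
2K_{k-\ell}(x_+)K_\ell(x_-)=\int_{-\infty}^\infty
\frac{d\eta\;e^{\ell\eta}\,\kappa_k(z_0)}{(x_++x_-e^\eta)^k}.
\end{equation}
Now take $\ell=r-\nu$, multiply by $\binom kr x_+^{k-r}x_-^r$ and sum over $r$. The binomial theorem cancels the denominator and leaves
\begin{equation}
\mathsf I_{-\nu}=2\sum_{r=0}^k\binom kr x_+^{k-r}x_-^r\,
K_{k+\nu-r}(x_+)K_{\nu-r}(x_-).
\end{equation}
Substitution in Eq.~(\ref{step}) gives Eq.~(\ref{master}).

The expansion used in Section~\ref{sec3} is~\cite{Watson}
\begin{equation}
K_n(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}
\left[1+\frac{4n^2-1}{8z}+\mathcal O(z^{-2})\right].
\label{asym}
\end{equation}

\section{Invariant form of the collision integral}
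\label{appB}

This Appendix proves Eq.~(\ref{plane}). For $\beta_3=\beta_4=0$, the first step is the known reduction of the thermal average~\cite{Weaver,GG,EG,C14}.

\subsection{Integration over the motion of the pair}

The masses are arbitrary in this subsection. Let
\begin{align}
\lambda_{ij}&=\lambda(s,m_i^2,m_j^2)\nonumber\\
&=[s-(m_i+m_j)^2][s-(m_i-m_j)^2],
\label{kallen}
\end{align}
and write $P=p_1+p_2=\sqrt s\,n$ with $n^2=1$. Then $d^4P=\frac12s\,ds\,d^3\bm n/n^0$, and the measure factorizes as
\begin{equation}
d\Pi=\frac{d^4P}{(2\pi)^4}\,
\frac{\sqrt{\lambda_{12}}}{8\pi s}\frac{d\Omega_1}{4\pi}\,
\frac{\sqrt{\lambda_{34}}}{8\pi s}\frac{d\Omega_3}{4\pi}.
\end{equation}
The solid angles refer to the center of mass frame reached by a pure boost.

The exponent in Eq.~(\ref{gamma}) is $-U\cdot Q$, where $Q=\sum_i\beta_ip_i$ and $U$ is the four-velocity of the plasma. In the center of mass frame $U=(n^0,-\bm n)$, while the components of $Q$ depend only on $s$ and the two directions. The vector $Q$ is timelike and future directed, so
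\begin{equation}
\int\frac{d^3\bm n}{n^0}\,e^{-U\cdot Q}=4\pi\frac{K_1(z)}{z},
\qquad z^2=Q^2 .
\end{equation}
What remains depends on the directions only through the scattering angle, for which
\begin{equation}
t-u=\frac{\sqrt{\lambda_{12}\lambda_{34}}\cos\theta-(m_1^2-m_2^2)(m_3^2-m_4^2)}{s}.
\label{tu}
\end{equation}
At fixed $s$ we thus have $dt=\sqrt{\lambda_{12}\lambda_{34}}\,d\cos\theta/(2s)$. Collecting the factors gives
\begin{equation}
\gamma_\beta[W]=\frac1{512\pi^5}\int ds\,dt\;W\,\frac{K_1(z)}z ,
\label{st}
\end{equation}
where the integral extends over the physical region and $ds\,dt=dX\,dY$.

To compute $Q^2$ we use
\begin{align}
2p_1\cdot p_2&=X+Y+m_3^2+m_4^2,\nonumber\\
2p_3\cdot p_4&=X+Y+m_1^2+m_2^2,\nonumber\\
2p_i\cdot p_j&=X+m_i^2+m_j^2\qquad(ij=13,\,24),\nonumber\\
2p_i\cdot p_j&=Y+m_i^2+m_j^2\qquad(ij=14,\,23).\nonumber
\end{align}
The coefficient of $X$ in $Q^2$ is $\beta_1\beta_2+\beta_3\beta_4+\beta_1\beta_3+\beta_2\beta_4=\beta_{14}\beta_{23}$. That of $m_1^2$ is $\beta_1^2+\beta_3\beta_4+\beta_1\beta_3+\beta_1\beta_4=\beta_{13}\beta_{14}$. The others follow by relabeling, which proves Eq.~(\ref{ABC}).

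\subsection{The physical region}

In general the physical region is bounded by a cubic curve~\cite{Kibble}. For patterns (i) and (ii), however, the last term in Eq.~(\ref{tu}) vanishes and
\begin{equation}
\frac{\lambda_{12}\lambda_{34}}{s^2}=(s-h)^2-4\Delta^2 .
\end{equation}
The condition $|\cos\theta|\le1$ becomes $(X-Y)^2\le(X+Y)^2-4\Delta^2$, that is, $XY\ge\Delta^2$. The threshold condition is $s\ge h+2\Delta$, or $X+Y\ge2\Delta$, and it selects the branch with $X,Y\ge0$. This is the domain of Eq.~(\ref{plane}).

\end{document}
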